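\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf Haag duality for massless free nets of arbitrary helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the failure of Haag duality for the free massless fields of every
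helicity $\frac n2\geq 1$ on four-dimensional Minkowski space. For an arbitrary
compact causally convex region we prove that the only obstructions are the
fluxes of a twistor-valued two-form through loops in the causal complement.
For the diamond over a bounded Lipschitz domain $B$ the defect has real
dimension exactly $2N$, where $N=b_1(B)\binom{n+1}{3}$. In particular, duality
holds if and only if the first Betti number $b_1(B)$ vanishes. The proof treats
the massless wave equation as a constraint and inverts, with control of
supports, the embedding that defines the free net.

For half-integer helicity the whole defect is carried by normalisable modes
supported on $\partial B$. The commutant of the fields inside and outside the
diamond is then a full matrix algebra of size $2^N$. For the graviton and
smooth boundaries, such edge modes exist precisely on isothermic surfaces.
\end{abstract}

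\section{Introduction}\label{Intro}

There are two natural ways of attaching an algebra to a spacetime region $O$.
The first is to take the von Neumann algebra $\cA(O)$ generated by the fields
smeared in $O$. The second is to take the {\em dual algebra} $\cA^d(O)$ of all
operators that commute with the fields in the causal complement $O'$ (with the
usual twist for fermions). Locality says that $\cA(O)\subset\cA^d(O)$, and
{\em Haag duality} says that the two algebras agree. Araki proved duality for
the free scalar field and diamonds over sufficiently regular domains
\cite{Araki64}. For massless free fields of any helicity it holds for double
cones \cite{Hislop88,BGL93}. But already for the Maxwell field it fails when the
base of the diamond is a solid torus \cite{LRT78}. The flux through a disc
spanning the core of the torus commutes with all fields outside, and yet it is
not generated by the fields inside (see also \cite{BCRV19}).

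This failure is now used as the algebraic definition of a generalised symmetry
\cite{CHMP21}. Benedetti, Casini and Mag\'an found twenty real families of flux
operators for the graviton \cite{BCM22a}, and they exhibited conserved two-forms
for the higher helicities \cite{BCM22b}. These arguments, which work with formal
field operators, produce elements of $\cA^d(O)$ that are not in $\cA(O)$. They
leave the converse problem: to prove that there is nothing else, and thus to
compute the dual net. For helicity greater than one we know of no solution for
any multiply connected region, nor for general simply connected ones. In the
present paper we solve this problem for all helicities.

Our starting point is an idea of Lled\'o \cite{Lledo04}. A massless wave equation
is a constraint that selects, for each null momentum, a line in the spinor fibre
invariant under the little group. The free net is specified by an embedding $\I$
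of the test functions, built from a rank-one intertwiner onto this line.
Causality holds because the intertwiner is a polynomial in the momentum. It says
that $\I f$ is a solution supported in the causal shadow of $\supp f$. Duality is
the converse question: is every solution with this support property produced by
test functions in the given region? We answer it by constructing an explicit
inverse of $\I$. Our results are the following.
\begin{itemize}
\item[(i)] Let $K$ be any compact causally convex set. A one-particle vector that
is local relative to $K'$ is generated in every neighbourhood of $K$ if and only
if its flux class in $H^1(K';\cZ_n)$ vanishes. Here $\cZ_n$ is a space of
polynomials on twistor space, of dimension $\binom{n+1}{3}$. No regularity of $K$
is needed (Theorem~\ref{Kernel}).
\item[(ii)] Under a mild thickness condition every flux class occurs. For the open
diamond over a bounded Lipschitz domain we obtain an exact sequence that computes
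the defect (Theorems~\ref{Range} and~\ref{Diamond}).
\item[(iii)] We describe the inclusion $\cA(O)\subset\cA^d(O)$. For fermions it has
index $4^N$ and comes from modes living exactly on the edge of the diamond. For
bosons it is a fixed point inclusion for the group $\R^{2N}$. It is irreducible
for the photon, but reducible for the graviton in a solid torus of revolution
(Section~\ref{Algebras}).
\end{itemize}

Several ingredients are classical. The closed two-forms and the operators that
raise the helicity are Penrose's \cite[Chapter~6]{PR86}, as is the use of
potentials for fields of higher helicity \cite{Penrose65}. The constraint operator
belongs to an elliptic complex studied in \cite{ABJ14}. The principle that such
complexes compute cohomology with coefficients in a finite-dimensional solution
space is well known (see e.g.~\cite{Khavkine17,AH21}). We will not need this
theory. Instead, Proposition~\ref{Inverse} reduces the problem to the de Rham
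complex, and it applies to regions that do not lie over any smooth Cauchy surface.
The passage to open diamonds uses Smith's fundamental solutions with support in a
cone \cite{Smith70}.

\section{Massless wave equations and flux forms}\label{Wave}

In this section we fix the free net in a form adapted to spinors, introduce the
flux forms and invert the embedding. Throughout, $n\geq2$ is an integer and the
helicity is $\frac n2$.

\subsection{The embedding}

We identify $x=(t,\bx)\in\R^4$ with the Hermitian matrix $X=t\mathbf 1+\bx\cdot\sigma$.
The letters $\lambda,\mu,\nu$ denote columns in $\C^2$, and $\omega,\pi,\xi,\rho$
denote rows. For a compact set $K$ let $J^\pm(K)$ be its causal future and past,
$J(K):=J^+(K)\cup J^-(K)$ and $K':=\R^4\setminus J(K)$. For an open set $O$ let $O'$
be the interior of its causal complement. A field is {\em spatially compact} if it
is supported in $J(K)$ for some compact $K$. Put
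\[
 u_\lambda(x):=\lambda^*X\lambda=t|\lambda|^2+\bx\cdot\bk_\lambda\,,\qquad
 \bk_\lambda:=\lambda^*\sigma\lambda\,,\qquad |\bk_\lambda|=|\lambda|^2 .
\]
Up to a phase, $\lambda\neq0$ thus parametrises the forward light cone. Lebesgue
measure $d\lambda$ is mapped to $\kappa\,d^3k/|\bk|$ with a constant $\kappa>0$.

Let $\cP_n$ be the space of homogeneous polynomials of degree $n$ in $\omega$, with
the scalar product determined by
$\langle(\omega\mu)^n,(\omega\lambda)^n\rangle=(\mu^*\lambda)^n$. The reference space
$h$ is the Hilbert space of pairs $a=(a_+,a_-)$ of functions in $L^2(\C^2)$ with
$a_\pm(\zeta\lambda)=\bar\zeta^{\,n}a_\pm(\lambda)$ for $|\zeta|=1$. It carries the
nondegenerate Hermitian form
\begin{equation}\label{Form}
 [a,b]:=\int\big(\overline{a_+}\,b_+ +(-1)^{n+1}\,\overline{a_-}\,b_-\big)\,d\lambda\,,
\end{equation}
and $\perp$ will always refer to this form. The embedding
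$\I\colon C_c^\infty(\R^4,\cP_n)\to h$ is
\begin{equation}\label{Embedding}
 (\I f)_\pm(\lambda):=\int f(x,\lambda^*)\,e^{\pm iu_\lambda(x)}\,d^4x .
\end{equation}
With $a\in h$ we associate the $\cP_n$-valued tempered distribution
\begin{equation}\label{Solution}
 \phi_a(x,\omega):=\int(\omega\lambda)^n\Big(a_+(\lambda)e^{-iu_\lambda(x)}
   +(-1)^{n+1}a_-(\lambda)e^{iu_\lambda(x)}\Big)d\lambda\,,
\end{equation}
so that
\begin{equation}\label{Adjoint}
 [\I f,a]=\int\langle f(x),\phi_a(x)\rangle\,d^4x .
\end{equation}

\begin{rem}
The line $\C(\omega\lambda)^n\subset\cP_n$ is invariant under the little group of the
momentum defined by $\lambda$. Up to conventions, the map
$f\mapsto f(\lambda^*)(\omega\lambda)^n$ is the rank-one intertwiner of \cite{Lledo04}.
It is a homogeneous polynomial of degree $n$ in the momentum $\lambda\lambda^*$. Hence
$\phi_{\I f}$ is obtained by applying a differential operator of order $n$ to the
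convolution of $f$ with the Pauli--Jordan distribution, and
\begin{equation}\label{Causal}
 \supp\phi_{\I f}\subset J(\supp f).
\end{equation}
\end{rem}

\begin{defi}
For an open set $O$ let $h(O)$ be the closure of $\I\,C_c^\infty(O,\cP_n)$. For a
compact set $K$ let $h(K)$ be the intersection of the spaces $h(O)$ with $O\supset K$
open. The dual spaces are $h^d(O):=h(O')^\perp$ and $h^d(K):=h(K')^\perp$.
\end{defi}

By (\ref{Adjoint}), $a\in h(O)^\perp$ if and only if $\phi_a$ vanishes on $O$. In
particular $h^d(K)=\{a\mid\supp\phi_a\subset J(K)\}$. Eq.~(\ref{Causal}) gives
$h(O)\subset h^d(O)$ and $h(K)\subset h^d(K)$.

\subsection{The wave equation as a constraint}

Let $\partial_\omega$ be the column of derivatives with respect to $\omega_1,\omega_2$.
The massless equation $\nabla^{AA'}\phi_{AB\dots}=0$ consists of an evolution equation
and a constraint:
\begin{equation}\label{RWE}
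 \partial_t\phi=\frac1n\,\omega\,(\sigma\cdot\nabla)\,\partial_\omega\phi\,,\qquad
 \dv\phi:=\det\big(\partial_\omega,(\sigma\cdot\nabla)\partial_\omega\big)\phi=0 .
\end{equation}
Since $(\bk_\lambda\cdot\sigma)\lambda=|\lambda|^2\lambda$, the plane waves
$(\omega\lambda)^ne^{\mp iu_\lambda}$ solve both equations. A smooth, spatially compact
solution of (\ref{RWE}) will be called {\em regular}. The {\em datum} of a solution is
its restriction to $t=0$.

\begin{lem}\label{Symbol}
The symbol $\dv(k)\colon\cP_n\to\cP_{n-2}$ is surjective for every
$k\in\C^3\setminus\{0\}$. For $k=\bk_\lambda$ its kernel is spanned by
$(\omega\lambda)^n$ and $(\omega\lambda')^n$, where $\lambda^*\lambda'=0$ and
$|\lambda'|=|\lambda|$.
\end{lem}
\begin{proof}
The symbol is $Q_k(\partial_\omega)$ with $Q_k(\mu)=\det(\mu,(k\cdot\sigma)\mu)$. This
quadratic form is not zero, because $k\cdot\sigma$ is not a scalar matrix. The
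transpose of $Q_k(\partial_\omega)$ is a multiple of multiplication by $Q_k$, which is
injective. So the symbol is onto and its kernel has dimension two. Finally,
$\lambda$ and $\lambda'$ are eigenvectors of $\bk_\lambda\cdot\sigma$, hence zeros of
$Q_{\bk_\lambda}$.
\end{proof}

Write a datum as $\int\widehat\phi(\bk)e^{-i\bk\cdot\bx}d^3k$. By the lemma and
$\bk_{\lambda'}=-\bk_\lambda$, the constraint says that there are unique
{\em amplitudes} $a_\pm$ with
\begin{equation}\label{Datum}
 \widehat\phi(\bk_\lambda)=\kappa\,|\lambda|^{-2}\Big(a_+(\lambda)(\omega\lambda)^n
   +(-1)^{n+1}a_-(\lambda')(\omega\lambda')^n\Big).
\end{equation}
The solution is then given by (\ref{Solution}), and
\begin{equation}\label{Norm}
 \|a\|^2=\kappa^{-1}\int|\widehat\phi(\bk)|^2\,|\bk|^{1-n}\,d^3k .
\end{equation}
We note two consequences. First, a linear differential identity that holds for the
plane waves holds for all regular solutions and for all $\phi_a$. Second, these
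solutions satisfy the wave equation, and by (\ref{RWE}) their time derivative at
$t=0$ vanishes wherever the datum does. So a solution whose datum is supported in a
closed set is supported in the causal shadow of that set.

\subsection{Flux forms}

A {\em twistor} is a pair of rows $Z=(\omega_0,\pi)\in\C^4$. It defines the affine
function $\omega_Z(x):=\omega_0+\pi X$. Let $\cZ_n$ be the space of homogeneous
polynomials of degree $n-2$ in $Z$, so that $\dim\cZ_n=\binom{n+1}{3}$. The
{\em flux form} of $\phi$ is the $\cZ_n$-valued two-form
\begin{equation}\label{FluxForm}
 F_\phi(Z):=\frac1{n(n-1)}\sum_{b,c=1}^2
 \frac{\partial^2\phi}{\partial\omega_b\,\partial\omega_c}\big(x,\omega_Z(x)\big)\,
 dX_{1b}\wedge dX_{2c}\,.
\end{equation}
For the plane wave $\phi=(\omega\lambda)^ne^{\mp iu_\lambda}$ this gives
\begin{equation}\label{FluxPlane}
 F_\phi(Z)=(\omega_Z\lambda)^{n-2}\,e^{\mp iu_\lambda}\,\Theta_\lambda\,,\qquad
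 \Theta_\lambda:=(dX\lambda)_1\wedge(dX\lambda)_2 .
\end{equation}
The forms $\Theta_\lambda$ span one eigenspace of the Hodge star, whose elements we call
self-dual. For $n=2$ the map $\phi\mapsto F_\phi$ is the usual identification of the
solutions of (\ref{RWE}) with the closed self-dual two-forms.

For a complex matrix $M$ let $\partial_M$ be the derivative in the direction $M$. Given
columns $\mu,\nu$, put $y(x):=\mu+X\nu$ and define
\[
 (R_{\mu\nu}\phi)(x,\omega):=\partial_{y(x)\omega}\,\phi(x,\omega)
   +(n+1)(\omega\nu)\,\phi(x,\omega).
\]
This differential operator maps $\cP_n$-valued fields to $\cP_{n+1}$-valued fields. The
next lemma describes its effect on the flux form.

\begin{lem}\label{Raise}
The form $F_\phi$ is closed for every regular solution $\phi$ and for every
$\phi=\phi_a$. If $\phi$ is regular, then $R_{\mu\nu}\phi$ is a regular solution of
helicity $\frac{n+1}2$ and
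\[
 F_{R_{\mu\nu}\phi}(Z)=d\big(\iota_VF_\phi(Z)\big)
   +(n-1)(\omega_0\nu-\pi\mu)\,F_\phi(Z),
\]
where $V$ is the complex vector field with $V(X)=y\,\omega_Z$.
\end{lem}
\begin{proof}
It suffices to consider $\phi=(\omega\lambda)^ne$ with $e=e^{\mp iu_\lambda}$. Both
$du_\lambda=\lambda^*dX\lambda$ and $d(\omega_Z\lambda)=\pi\,dX\lambda$ are combinations
of the two factors of $\Theta_\lambda$. So (\ref{FluxPlane}) is closed.

Let $\nu\cdot\partial_\lambda$ be the Wirtinger derivative. Then
\[
 R_{\mu\nu}\phi=(\mp i\lambda^*\mu+\nu\cdot\partial_\lambda)
   \big[(\omega\lambda)^{n+1}e\big],
\]
which is a solution. Applying the same operator to (\ref{FluxPlane}) for $n+1$ gives
\[
 F_{R_{\mu\nu}\phi}=\Omega+(n-1)(\omega_Z\nu)F_\phi\,,\qquad
 \Omega:=(\omega_Z\lambda)^{n-1}e\,
   \big(\mp i(\lambda^*y)\,\Theta_\lambda+\nu\cdot\partial_\lambda\Theta_\lambda\big).
\]
On the other hand, the Lie derivative along $V$ satisfies
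\[
 Vu_\lambda=(\lambda^*y)(\omega_Z\lambda),\qquad
 V(\omega_Z\lambda)=(\pi y)(\omega_Z\lambda),\qquad
 \mathcal L_V(dX\lambda)=(\omega_Z\lambda)\,dX\nu+y\pi\,dX\lambda .
\]
The last identity gives
$\mathcal L_V\Theta_\lambda=(\omega_Z\lambda)\,\nu\cdot\partial_\lambda\Theta_\lambda
+(\pi y)\Theta_\lambda$. Hence $\mathcal L_VF_\phi=\Omega+(n-1)(\pi y)F_\phi$. To
conclude, note that $\omega_Z\nu-\pi y=\omega_0\nu-\pi\mu$ and
$\mathcal L_VF_\phi=d\,\iota_VF_\phi$.
\end{proof}

\subsection{Inversion of the embedding}

A {\em step} is a smooth function $\chi$ on $\R^4$ such that, for some $T$, $\chi=0$ for
$t\leq-T$ and $\chi=1$ for $t\geq T$. If $\gamma$ is a closed, spatially compact
three-form, then Stokes' theorem gives $\int d\chi\wedge\gamma=\int_{t=0}\gamma$. For a
row $\xi$ put
\[
 Z_\xi(x):=(-\xi X,\xi),\qquad \Theta^\xi:=(\xi\,dX)_1\wedge(\xi\,dX)_2 .
\]
The following result is the central step of the paper. It turns a primitive of the flux
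form into a test function, without enlarging supports.

\begin{pro}\label{Inverse}
There is a constant $c_n\neq0$ with the following property. Let $\phi$ be a regular
solution with amplitudes $a$. Let $A$ be a smooth, spatially compact, $\cZ_n$-valued
one-form with $dA=F_\phi$, and let $\chi$ be a step. Define
$f\in C_c^\infty(\R^4,\cP_n)$ by
\[
 f(x,\xi)\,d^4x:=d\chi\wedge A\big(Z_\xi(x)\big)\wedge\Theta^\xi .
\]
Then $\I f=c_n\,a$.
\end{pro}
\begin{proof}
The right hand side is a homogeneous polynomial of degree $(n-2)+2$ in $\xi$, so $f$ is
well defined. Fix $\lambda\neq0$ and put $\xi=\lambda^*$. Let $\lambda^\perp$ be determined
by $\lambda^*\lambda^\perp=0$ and $\det(\lambda,\lambda^\perp)=1$, and let $\rho,\rho'$ be the
basis of rows dual to $\lambda,\lambda^\perp$. With $u:=\lambda^*X\lambda$ and
$v:=\lambda^*X\lambda^\perp$ we have
\[
 \Theta^\xi=du\wedge dv,\qquad \Theta_\lambda=du\wedge d\bar v,\qquad
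 Z_\xi(x)=Z(u,v):=(-u\rho-v\rho',\lambda^*).
\]

1.~Define linear functionals $\Xi_\pm(u,v)$ on $\cZ_n$ by
\[
 \Xi_\pm z:=e^{\pm iu}\sum_{j=0}^{n-2}(-1)^j(\pm i)^{-j-1}\,
   \partial_u^{\,j}\big[z(Z(u,v))\big].
\]
The sum telescopes under differentiation, and
$\partial_u\Xi_\pm z=e^{\pm iu}z(Z(u,v))$. Therefore
\[
 d(\Xi_\pm A\wedge dv)=\Xi_\pm F_\phi\wedge dv
   -e^{\pm iu}A(Z_\xi)\wedge du\wedge dv .
\]
Multiply by $d\chi$ and integrate. The left hand side does not contribute, since
$d\chi\wedge A$ has compact support. We obtain
\[
 (\I f)_\pm(\lambda)=\int d\chi\wedge\Xi_\pm F_\phi\wedge dv .
\]

2.~At a fixed point $x$, the value $F_\phi(Z)$ depends on $Z$ only through
$\omega_Z(x)$, and it is homogeneous of degree $n-2$ in this row. For
$Z=Z(u(x)+s,v(x))$ we have $\omega_Z(x)=-s\rho$. So $F_\phi(Z)=(-s)^{n-2}F_\phi(Z_0)$ at
$x$, where $Z_0:=(\rho,0)$. Only the term $j=n-2$ survives in $\Xi_\pm F_\phi$, and
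\[
 \Xi_\pm F_\phi=(n-2)!\,(\pm i)^{1-n}\,e^{\pm iu}\,F_\phi(Z_0).
\]
For every $\mu\neq0$ the forms $\Theta_\mu$ and $\Theta^\xi$ have the common factor
$\xi\,dX\mu$. Hence $F_\phi\wedge du\wedge dv=0$, and the three-form
$e^{\pm iu}F_\phi(Z_0)\wedge dv$ is closed. Consequently
\begin{equation}\label{Slice}
 (\I f)_\pm(\lambda)=(n-2)!\,(\pm i)^{1-n}\int_{t=0}
   e^{\pm i\bk_\lambda\cdot\bx}\,F_\phi(Z_0)\wedge dv .
\end{equation}

3.~The form $F_\phi(Z_0)$ depends on $\phi$ with constant coefficients. So the integral
in (\ref{Slice}) is obtained by inserting $(2\pi)^3\widehat\phi(\pm\bk_\lambda)$ for $\phi$.
By (\ref{Datum}) this is a combination of $(\omega\lambda)^n$ and $(\omega\lambda')^n$. The
second term contributes nothing, because $dv$ is a factor of $\Theta_{\lambda'}$. For the
first term we have $\rho\lambda=1$ and
\[
 \Theta_\lambda\wedge dv\,\big|_{t=0}=-2i\,|\lambda|^2\,d^3x .
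\]
(By rotation invariance it suffices to check this when $\lambda$ is a positive multiple
of the first basis vector. Then $u=|\lambda|^2(t+x^3)$ and $v=x^1-ix^2$.) Thus, with
$c:=-2i(2\pi)^3\kappa$, the integral equals $c\,a_+(\lambda)$ for the upper sign and
$(-1)^{n+1}c\,a_-(\lambda)$ for the lower sign. Since $(-i)^{1-n}(-1)^{n+1}=i^{1-n}$, the
claim holds with $c_n=(n-2)!\,i^{1-n}c$.
\end{proof}

Let $W^s$ denote the inhomogeneous $L^2$-Sobolev space of order $s$ on $\R^3$. The
proposition also takes care of the infrared singularity of the norm (\ref{Norm}).

\begin{cor}\label{Infrared}
The amplitudes of every regular solution belong to $h$. For a compact set
$C\subset\R^3$, the data of the vectors in $h^d(\{0\}\times C)$ are exactly the
divergence-free elements of $W^{(1-n)/2}$ supported in $C$. On this space the norms of
$h$ and $W^{(1-n)/2}$ are equivalent.
\end{cor}
\begin{proof}
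Let $\phi$ be regular and supported in $J(D)$, where $D$ is a closed double cone. Any
primitive $A_0$ of $F_\phi$ is closed on $D'$, which is simply connected. So
$A_0=d\Lambda$ there. Let $\eta$ be smooth, supported in $D'$, and equal to $1$ on the
causal complement of a larger double cone. Then $A_0-d(\eta\Lambda)$ is a spatially
compact primitive, and Proposition~\ref{Inverse} shows that $a\in h$.

Now let $\phi\in W^{(1-n)/2}$ be divergence-free and supported in $C$. Its convolution
with a mollifier is the datum of a regular solution. Hence the integral (\ref{Norm})
converges near $\bk=0$, and it converges elsewhere by assumption. Conversely,
(\ref{Norm}) dominates the Sobolev norm. Both norms are complete on the space in
question, so they are equivalent.
\end{proof}

From now on we identify a regular solution with its vector in $h$.

\section{Massless free nets and duality}\label{Duality}

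We now compare the local spaces with their duals. We first treat compact regions, for
which no regularity is required, and then open diamonds.

\subsection{Regions and fluxes}

A compact set $K\neq\emptyset$ is {\em causally convex} if $K=J^+(K)\cap J^-(K)$. All
compact causally complete sets have this property, and so do all compact subsets of a
spacelike Cauchy surface. There are Lipschitz functions $\tau_\pm$ on $\R^3$ with
$J^+(K)=\{t\geq\tau_+(\bx)\}$ and $J^-(K)=\{t\leq\tau_-(\bx)\}$. The functions
$\tau_\pm(\bx)\mp|\bx|$ are bounded, and hence so is $\tau:=\frac12(\tau_++\tau_-)$. For
$\eps\geq0$ put
\[
 K_\eps:=\{\tau_+-\eps\leq t\leq\tau_-+\eps\},\qquad\mbox{so that}\qquad
 K_\eps'=\{\tau_-+\eps<t<\tau_+-\eps\}.
\]
These sets are compact and causally convex, and $K_0=K$. Moreover $K_\eps$ contains
$K+\{|t|+|\bx|\leq\eps\}$. So the $K_\eps$ with $\eps>0$ form a basis of neighbourhoods
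of $K$.

\begin{lem}\label{Step}
For every $\eps>0$ there is a step $\chi$ such that
\[
 J^+(K_{2\eps})\cap\supp(1-\chi)\subset K_{4\eps}\,,\qquad
 J^-(K_{2\eps})\cap\supp\chi\subset K_{4\eps}\,.
\]
In particular $J(K_{2\eps})\cap\supp d\chi\subset K_{4\eps}$.
\end{lem}
\begin{proof}
Choose $\chi=0$ for $t\leq\tau-\eps$ and $\chi=1$ for $t\geq\tau+\eps$. If
$\tau_+-2\eps\leq t\leq\tau+\eps$, then
$2t\leq\tau_++\tau_-+2\eps\leq t+\tau_-+4\eps$. So $t\leq\tau_-+4\eps$ and the point lies
in $K_{4\eps}$. The second inclusion follows by time reflection.
\end{proof}

Let $F$ be a closed two-form with distributional coefficients that vanishes on $K'$.
Every closed $\beta\in\Omega^3_c(K')$ can be written as $\beta=dG$ with
$G\in\Omega_c^2(\R^4)$. The number $\int F\wedge G$ does not depend on the choice of $G$,
because $H^2_c(\R^4)=0$. It vanishes if $G$ can be chosen with support in $K'$. By
Poincar\'e duality it therefore defines a class in $H^1(K')=H^3_c(K')^*$, which we call
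the {\em flux} of $F$. If $F=dA$ is smooth, the flux is the class of $A|_{K'}$. Its value
on a loop in $K'$ is then the integral of $F$ over a spanning surface.

\begin{defi}
The {\em flux map} $q_K\colon h^d(K)\to H^1(K';\cZ_n)$ assigns to $a$ the flux of
$F_{\phi_a}$.
\end{defi}

Note that $\int F_{\phi_a}\wedge G$ is a continuous function of $a\in h$ for each $G$.

\subsection{The kernel of the flux map}

We can now prove that the fluxes are the only obstruction to duality.

\begin{teo}\label{Kernel}
For every compact causally convex set $K$ we have $h(K)=\ker q_K$. In particular,
$h(K)=h^d(K)$ whenever $H^1(K')=0$.
\end{teo}
\begin{proof}
1.~Let $\beta=dG$ be as above. Choose an open neighbourhood $O$ of $K$ whose closure is
spacelike to $\supp\beta$. By a partition of unity, every test function in $O$ is a sum
of test functions $f$, each supported in a closed double cone $D\subset O$. The form
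$F_{\phi_{\I f}}$ vanishes on $D'\supset\supp\beta$, and $H^1(D')=0$. So
$\int F_{\phi_{\I f}}\wedge G=0$. By continuity the integral vanishes on $h(O)$. This
proves $h(K)\subset\ker q_K$.

2.~Let $a\in h^d(K)$ with $q_K(a)=0$, and fix $\eps>0$. Let $m$ be a mollifier supported
in $\{|t|+|\bx|<\eps\}$. Then $\phi:=m*\phi_a$ is a regular solution supported in
$J(K_\eps)$. It converges to $a$ in $h$ as the support of $m$ shrinks to $0$.

By (\ref{FluxForm}), the flux form of a translate of $\phi_a$ is the translate of
$F_{\phi_a}$, composed with a constant linear map of $\cZ_n$. If $\beta=dG$ is supported
in $K_\eps'$, then its translates by the points of $-\supp m$ are supported in $K'$. Hence
$\int F_\phi\wedge G=0$, that is, $q_{K_\eps}(\phi)=0$.

Consequently a smooth primitive $A_0$ of $F_\phi$ satisfies $A_0=d\Lambda$ on $K'_\eps$.
Choose a smooth function $\eta$ supported in $K_\eps'$ and equal to $1$ on $K_{2\eps}'$.
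Then $A:=A_0-d(\eta\Lambda)$ is a primitive of $F_\phi$ supported in $J(K_{2\eps})$. We apply
Proposition~\ref{Inverse} to $A$ and to the step of Lemma~\ref{Step}. This gives a test
function $f$ with $\supp f\subset K_{4\eps}$ and $\I f=c_n\phi$. It follows that
$a\in h(O)$ for every open $O\supset K_{4\eps}$. Since $\eps$ is arbitrary, $a\in h(K)$.
\end{proof}

\subsection{The range of the flux map}

Next we construct solutions with prescribed flux. The Maxwell case is the base of an
induction on the helicity.

\begin{pro}\label{Prescribe}
Let $L$ be compact and causally convex, $\eps>0$ and $K:=L_{4\eps}$. For every class in
$H^1(L';\cZ_n)$ there is a regular solution, supported in $J(K)$, whose flux is the
restriction of this class to $K'$.
\end{pro}
\begin{proof}
1.~Let $n=2$, so that $\cZ_2=\C$, and let $\alpha$ be a closed one-form on $L'$. Choose
$\eta$ supported in $L'$ and equal to $1$ on $L_{2\eps}'$. The closed form
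$F_0:=d(\eta\alpha)$ is supported in $J(L_{2\eps})$, and its flux is the class of $\alpha$.
Let $\chi$ be the step of Lemma~\ref{Step} for $L$. Then $\beta:=d\chi\wedge F_0$ is closed
and supported in $K$.

Let $E^\pm$ be the retarded and advanced Green operators of $d\delta+\delta d$. The form
$\delta E^\pm\beta$ is coclosed, and its exterior derivative is $\beta$. Twice its
self-dual part is therefore a self-dual form $F^\pm$ with $dF^\pm=\beta$ and
$\supp F^\pm\subset J^\pm(K)$. So $F:=F^+-F^-$ is the flux form of a regular solution
supported in $J(K)$. We have
\[
 F-F_0=(F^+-\chi F_0)-\big(F^-+(1-\chi)F_0\big).
\]
Both brackets are closed. By Lemma~\ref{Step} they are supported in $J^+(K)$ and
$J^-(K)$ respectively. The complements of these two sets are contractible, so both
brackets have zero flux. Hence $F$ and $F_0$ have the same flux on $K'$.

2.~Let $\phi$ be a regular solution of helicity $\frac n2$ supported in $J(K)$. Then
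$R_{\mu\nu}\phi$ is also supported in $J(K)$. The form $\iota_VF_\phi$ in Lemma~\ref{Raise}
vanishes on $K'$, and therefore
\[
 q_K(R_{\mu\nu}\phi)(Z)=(n-1)(\omega_0\nu-\pi\mu)\;q_K(\phi)(Z).
\]
Every linear form in $Z$ is of the type $\omega_0\nu-\pi\mu$, and the products of such
forms with elements of $\cZ_n$ span $\cZ_{n+1}$. The claim follows by induction.
\end{proof}

We call a compact causally convex set $K$ {\em thick} if its interior contains a compact
causally convex set $L$ such that the restriction $H^1(L')\to H^1(K')$ is onto. In this
case $L_{4\eps}\subset K$ for small $\eps$, and Theorem~\ref{Kernel} and
Proposition~\ref{Prescribe} give:

\begin{teo}\label{Range}
If $K$ is thick, then $q_K$ induces an isomorphism
$h^d(K)/h(K)\cong H^1(K')\otimes\cZ_n$.
\end{teo}

\begin{rem}
The set $K'=\{\tau_-<t<\tau_+\}$ is homotopy equivalent to the complement in $\R^3$ of the
spatial projection of $K$. So both theorems involve only three-dimensional topology. For
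example, the closed domain of dependence of a smoothly bounded compact domain in any
smooth spacelike Cauchy surface is thick. One may take for $L$ the domain with a collar
removed.
\end{rem}

\subsection{Open diamonds}

Let $B\subset\R^3$ be a bounded open set with Lipschitz boundary. It need not be
connected. The diamond over $B$ and its causal complement are
\[
 O=\{|t|<\dist(\bx,\R^3\setminus B)\},\qquad O'=\{|t|<\dist(\bx,B)\}.
\]
With $K:=\{0\}\times\overline B$ we have $K'=O'$ and $h^d(O)=h^d(K)$.
Theorem~\ref{Kernel} uses test functions in arbitrarily small neighbourhoods of $K$. To
work with test functions in $O$ we must move the data into $B$ while keeping the
constraint.

\begin{lem}\label{Inner}
The regular solutions with data in $C_c^\infty(B,\cP_n)$ are dense in $h^d(O)$.
\end{lem}
\begin{proof}
Put $s=(1-n)/2$. By Corollary~\ref{Infrared} we have to approximate a divergence-free
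$\phi\in W^s$ supported in $\overline B$ by divergence-free elements of $C_c^\infty(B)$, in
the norm of $W^s$. Since the boundary is Lipschitz, there are finitely many
$\theta_i\in C_c^\infty(\R^3)$ with $\sum\theta_i=1$ near $\overline B$, and closed truncated
circular cones $\Gamma_i$ with vertex $0$, such that
\[
 (\overline B\cap\supp\theta_i)+(\Gamma_i\setminus\{0\})\subset B .
\]

1.~We construct a parametrix following \cite{Smith70}. By Lemma~\ref{Symbol} the cokernel
of $\dv(k)$, regarded as a graded module over $\C[k]$, is supported at $k=0$. By the
Nullstellensatz there are $l\geq1$ and homogeneous matrix polynomials $Q_\alpha$ of degree
$l-1$ such that $\dv(k)Q_\alpha(k)=k^\alpha\mathbf 1$ for all multi-indices with
$|\alpha|=l$.

Let $g_i$ be a smooth function of integral one on the unit sphere, supported in the
directions interior to $\Gamma_i$. Average Taylor's formula over rays with the weight
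$g_i$. This gives
\[
 \delta_0=\sum_{|\alpha|=l}\partial^\alpha S_{i\alpha}\,,\qquad
 S_{i\alpha}(\bx):=\frac{l}{\alpha!}\,\frac{\bx^\alpha}{|\bx|^{3}}\,g_i(\bx/|\bx|).
\]
So $\sum_\alpha Q_\alpha(\partial)S_{i\alpha}$ is a right fundamental solution of $\dv$. It
is smooth away from $0$ and homogeneous of degree $-2$, hence locally integrable. Cutting
it off outside a small ball, we obtain $E_i\in L^1$ supported in $\Gamma_i$ with
$\dv E_i=\delta_0\mathbf 1+T_i$. Here $T_i$ is smooth and has compact support in
$\Gamma_i\setminus\{0\}$.

Let $Y$ be the space of $\cP_{n-2}$-valued elements of $W^s$ supported in $\overline B$. For
$w\in Y$ put
\[
 Pw:=\sum_iE_i*(\theta_iw),\qquad Tw:=\sum_iT_i*(\theta_iw),\qquad
 \mbox{so that}\quad \dv Pw=w+Tw .
\]
The operator $P$ is bounded in the norm of $W^s$ and preserves $C_c^\infty(B)$. The
operator $T$ is compact on $Y$ and takes values in $C_c^\infty(B)$.

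2.~Let $m_{ij}$ be mollifiers supported in the interior of $j^{-1}\Gamma_i$. Put
$\psi_j:=\sum_im_{ij}*(\theta_i\phi)\in C_c^\infty(B)$. Then $\psi_j\to\phi$ in $W^s$. Since
$\dv\phi=0$, each $\dv(\theta_i\phi)$ lies in $W^s$. Therefore
$\dv\psi_j\to\sum_i\dv(\theta_i\phi)=0$ in $W^s$.

3.~The space $(1+T)Y$ is closed and of finite codimension in $Y$. Choose
$\varphi_1,\dots,\varphi_r\in C_c^\infty(B)$ whose divergences form a basis of the image of
$\dv C_c^\infty(B)$ in $Y/(1+T)Y$. By the open mapping theorem we can write
\[
 \dv\psi_j=\sum_kc_{jk}\dv\varphi_k+(1+T)w_j\qquad\mbox{with}\quad
 c_{jk}\to0\quad\mbox{and}\quad w_j\to0\ \mbox{ in }Y .
\]
This equation shows that $w_j\in C_c^\infty(B)$. The fields
$\psi_j-\sum_kc_{jk}\varphi_k-Pw_j$ belong to $C_c^\infty(B)$, are divergence-free and
converge to $\phi$.
\end{proof}

\begin{teo}\label{Diamond}
For the diamond $O$ over a bounded Lipschitz domain $B$ the sequence
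\[
 0\longrightarrow h(O)\longrightarrow h^d(O)\stackrel{q_K}{\longrightarrow}
 H^1(\R^3\setminus\overline B)\otimes\cZ_n\longrightarrow0
\]
is exact. Hence $h^d(O)/h(O)$ has complex dimension
\[
 N:=b_1(B)\binom{n+1}{3}.
\]
\end{teo}
\begin{proof}
The set $O'$ retracts onto $\R^3\setminus\overline B$. Since $\overline B$ is a topological
manifold with boundary, Alexander duality gives an isomorphism
\[
 \ell\colon H_c^2(B)\to H^1(\R^3\setminus\overline B),
\]
and both spaces have dimension $b_1(B)$. The map $\ell$ sends a closed form to the class of
the restriction of any of its primitives on $\R^3$.

In particular, all classes on $O'$ are restrictions of classes on $L'$ for a suitable
compact $L\subset\{0\}\times B$. By Proposition~\ref{Prescribe}, $q_K$ is onto. More
precisely, it has a linear right inverse whose values are regular solutions with data in
$C_c^\infty(B)$. The inclusion $h(O)\subset\ker q_K$ follows as in the first step of the
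proof of Theorem~\ref{Kernel}.

Conversely, let $q_K(a)=0$. By Lemma~\ref{Inner}, $a$ is a limit of regular solutions
$\phi_j$ with data in $C_c^\infty(B)$. Their fluxes tend to zero. After subtracting the
right inverse applied to these fluxes, we may assume that $q_K(\phi_j)=0$. Since $\ell$ is
injective, the pull-back of $F_{\phi_j}$ to $t=0$ has a primitive with compact support in
$B$. Let $L_j\subset\{0\}\times B$ be a compact set that contains this support and the
support of the datum. Then $q_{L_j}(\phi_j)=0$, because $L_j'$ retracts onto its
intersection with $t=0$. Theorem~\ref{Kernel} gives $\phi_j\in h(L_j)\subset h(O)$, and
so $a\in h(O)$.
\end{proof}

\section{Local algebras and edge modes}\label{Algebras}

We finally pass to the vacuum representation. The one-particle space $\mathfrak H$
consists of the pairs $(a_+,\overline{a_-})$ with $a\in h$. It carries the two
positive energy representations of helicity $\pm\frac n2$, and it coincides with $h$ as a
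real Hilbert space. Let $\Phi(a)$ be the sum of the creation and annihilation operators
of $a$. We take the symmetric Fock space over $\mathfrak H$ for even $n$ and the
antisymmetric one for odd $n$. By (\ref{Form}),
\[
 \Phi(a)\Phi(b)-\Phi(b)\Phi(a)=2i\,\mathrm{Im}[a,b]\quad(n\mbox{ even}),\qquad
 \Phi(a)\Phi(b)+\Phi(b)\Phi(a)=2\,\mathrm{Re}[a,b]\quad(n\mbox{ odd}).
\]
For a closed complex subspace $k\subset h$ let $\cR(k)$ be the von Neumann algebra generated
by the operators $e^{i\Phi(a)}$, $a\in k$.

We use the abstract duality theorems of Araki \cite{Araki63} and Foit \cite{Foit83} (see
also \cite{BJL02}). They state that
\begin{equation}\label{Abstract}
 \cR(k)'=U\,\cR(k^\perp)\,U^* .
\end{equation}
Here $U=1$ for bosons, and $U=(1+i\Gamma)/(1+i)$ for fermions, where $\Gamma$ is the parity
of the particle number. It follows that $\cR(k_1)\cap\cR(k_2)=\cR(k_1\cap k_2)$. The local
and dual algebras are
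\[
 \cA(O):=\cR(h(O)),\qquad \cA^d(O):=U^*\cA(O')'\,U=\cR(h^d(O)).
\]
In the rest of this section $O$, $B$ and $N$ are as in Theorem~\ref{Diamond}.

\begin{defi}
The space of {\em edge modes} is $h^e(O):=h(O)^\perp\cap h(O')^\perp$. It consists of the
vectors of $h$ whose datum is supported in $\partial B$.
\end{defi}

\paragraph{Fermi case:}
For odd $n$ the form (\ref{Form}) is positive. This forces every flux class to have a
representative on the edge.

\begin{teo}\label{Fermi}
Let $n\geq3$ be odd.
\begin{itemize}
\item[{\rm(i)}] The flux map restricts to an isomorphism
$h^e(O)\cong H^1(\R^3\setminus\overline B)\otimes\cZ_n$.
\item[{\rm(ii)}] The commutant of $\cA(O)\cup\cA(O')$ is isomorphic to the matrix algebra
$M_{2^N}(\C)$.
\item[{\rm(iii)}] $\cA(O)$ is the fixed point algebra of an action of $\mathbb Z_2^{2N}$ on
$\cA^d(O)$. The associated conditional expectation has index $4^N$.
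\end{itemize}
In particular, twisted Haag duality holds for $O$ if and only if $b_1(B)=0$.
\end{teo}
\begin{proof}
Since $[\cdot,\cdot]$ is the scalar product of $h$, we have $h^d(O)=h(O)\oplus h^e(O)$. So
(i) follows from Theorem~\ref{Diamond}. By (\ref{Abstract}) the commutant in (ii) is
$U\cR(h^e(O))U^*$. Let $e_1,\dots,e_{2N}$ be a real orthonormal basis of $h^e(O)$. The
operators $\Phi(e_j)$ are anticommuting self-adjoint unitaries, and therefore they generate
a copy of $M_{2^N}(\C)$.

Conjugation with $\Gamma\,\Phi(e_j)$ changes the sign of $\Phi(e_j)$. It fixes $\cA(O)$ and
the other $\Phi(e_k)$. These automorphisms generate the action in (iii). Let $\Phi_I$ be
the $4^N$ ordered products of distinct $\Phi(e_j)$. The sums $\sum_Ix_I\Phi_I$ with
$x_I\in\cA(O)$ form a weakly dense $*$-subalgebra of $\cA^d(O)$. The average $\mathcal E$
over the group is normal and maps such a sum to $x_\emptyset$. So its range is $\cA(O)$, and
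$x=\sum_I\mathcal E(x\Phi_I^*)\Phi_I$ for all $x\in\cA^d(O)$. The $\Phi_I$ thus form a basis,
and the index is $\sum_I\Phi_I^*\Phi_I=4^N$.
\end{proof}

\paragraph{Bose case:}
For even $n$ the form (\ref{Form}) is indefinite, and edge modes need not exist.

\begin{teo}\label{Bose}
Let $n\geq2$ be even. Then $\cA^d(O)$ is generated by $\cA(O)$ and $2N$ one-parameter groups
of Weyl operators. There is a faithful action of $\R^{2N}$ on $\cA^d(O)$ whose fixed point
algebra is $\cA(O)$. In particular, Haag duality holds for $O$ if and only if $b_1(B)=0$.
Moreover
\[
 \cA(O)'\cap\cA^d(O)=\cR(h^e(O)).
\]
\end{teo}
\begin{proof}
The first statement follows from Theorem~\ref{Diamond}. For $b\in h(O)^\perp$, conjugation
with $e^{i\Phi(b)}$ multiplies $e^{i\Phi(a)}$ by $e^{-2i\,\mathrm{Im}[b,a]}$. This defines a
faithful action of $h(O)^\perp/h^d(O)^\perp$ on $\cA^d(O)$. The quotient is dual to
$h^d(O)/h(O)$, so its real dimension is $2N$. By (\ref{Abstract}) the fixed point algebra is
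$\cA^d(O)\cap\cR(h(O)^\perp)'=\cA(O)$. The last formula also follows from (\ref{Abstract}).
\end{proof}

For the graviton we identify $\cP_4$ with the complex, symmetric, trace-free tensors on
$\R^3$. By rotation covariance $\dv$ is then a nonzero multiple of the ordinary divergence.

\begin{teo}\label{Graviton}
Suppose that $S:=\partial B$ is smooth, with second fundamental form $\mathrm{II}$ and
surface measure $\delta_S$.
\begin{itemize}
\item[{\rm(i)}] For $n=2$ there are no edge modes, and the inclusion
$\cA(O)\subset\cA^d(O)$ is irreducible.
\item[{\rm(ii)}] For $n=4$ the data of the edge modes are exactly the layers
$\Pi\,\delta_S$, where $\Pi$ is a smooth complex symmetric tensor tangent to $S$ with
\begin{equation}\label{Iso}
 \mathrm{tr}\,\Pi=0,\qquad \dv_S\Pi=0,\qquad \langle\Pi,\mathrm{II}\rangle=0 .
\end{equation}
The inclusion is irreducible if and only if {\rm(\ref{Iso})} has no nonzero solution. It is
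reducible for every solid torus of revolution.
\end{itemize}
\end{teo}
\begin{proof}
By Corollary~\ref{Infrared} we have to find the divergence-free elements of $W^{(1-n)/2}$
supported in $S$. After localising and flattening $S$, a distribution with this support is a
finite sum $\sum_j\Pi_j(x^1,x^2)\,\delta^{(j)}(x^3)$. Its Fourier transform is a polynomial in
$k_3$. Square integrability in $k_3$ against the weight $(1+|\bk|^2)^{(1-n)/2}$ requires
$\Pi_j=0$ unless $2j+1-n<-1$. For $n=2$ no term is allowed, which proves (i).

For $n=4$ only $j=0$ is allowed, so the datum is $\Pi\,\delta_S$ with a distribution $\Pi$ on
$S$. It is divergence-free if and only if $\Pi$ annihilates $(\nabla w)|_S$ for all smooth
vector fields $w$. Fields that vanish on $S$ have an arbitrary normal derivative, and they
show that $\Pi$ is tangent to $S$. Tangential fields then give $\dv_S\Pi=0$, and normal
fields give $\langle\Pi,\mathrm{II}\rangle=0$. Conversely these conditions suffice. The
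first two equations in (\ref{Iso}) say that the real and imaginary parts of $\Pi$ are real
parts of holomorphic quadratic differentials. In particular $\Pi$ is smooth, and then
$\Pi\,\delta_S\in W^{-3/2}$.

On a torus of revolution let $\vartheta$ be the angle of rotation, $r$ the distance from the
axis and $s$ the arc length along the meridians. Then $z=\vartheta+i\int ds/r$ is a local
conformal coordinate and $dz^2$ is globally defined. The tensor
$\Pi=\mathrm{Im}\,dz^2=2\,d\vartheta\,ds/r$ is off-diagonal in the frame of principal
directions. So it solves (\ref{Iso}).
\end{proof}

\begin{rem}
The closed surfaces on which (\ref{Iso}) has a nonzero solution are known in conformal
geometry as {\em isothermic}, in the global sense that involves a holomorphic quadratic
differential (cf.~\cite{BPP08}). For the graviton, the size of the defect is therefore a
topological invariant of $B$, while the irreducibility of the inclusion depends on the
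conformal geometry of the embedded surface $\partial B$.
\end{rem}

\paragraph{Summary:}
The following table collects the results for a smooth handlebody $B$ of genus $g$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
{\sc helicity} & $\dim_\R h^d(O)/h(O)$ & $\cA(O)\subset\cA^d(O)$ & {\sc edge modes}\\
\hline\hline
$1$ & $2g$ & fixed points of $\R^{2g}$ & none\\ \hline
$\frac32$ & $8g$ & index $2^{8g}$ & $\dim_\C=4g$\\ \hline
$2$ & $20g$ & fixed points of $\R^{20g}$ & iff $\partial B$ is isothermic\\ \hline
$\frac52$ & $40g$ & index $2^{40g}$ & $\dim_\C=20g$\\ \hline
\end{tabular}
\end{center}

\section{Conclusions}

In the approach to generalised symmetries of \cite{CHMP21,BCM22a,BCM22b} one starts from
closed forms among the fields, and reads off nonlocal operators from their fluxes. We have
gone in the opposite direction, starting from an arbitrary vector that is local relative to
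the causal complement. For the photon and the graviton the result confirms the numbers $2$
and $20$ obtained there, and proves that these lists are complete. For every helicity it
shows that there is no further defect. In particular, duality holds for shells, for disjoint
unions of balls and for all other Lipschitz domains with $b_1=0$.

The Hilbert space analysis also reveals an effect that the counting of fluxes does not
detect. For helicity at least $\frac32$ the norm (\ref{Norm}) is weak enough to admit data
supported on a surface. For fermions every flux class has a unique representative of this
kind. The fields inside and outside a solid torus then act reducibly on Fock space; for the
gravitino they leave exactly four qubits untouched. For the graviton a similar reducibility
occurs on special surfaces. Arguments that assume an irreducible inclusion
$\cA(O)\subset\cA^d(O)$ therefore need a separate justification for these fields.

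Three questions are not answered here. We have not determined the range of $q_K$ for sets
that are not thick, where it may depend on capacities as well as on topology. We have not
classified the bosonic edge modes for helicity greater than two. Finally, our proofs use
two-component spinors, and the corresponding problem in higher dimensions requires a
replacement for Proposition~\ref{Inverse}.

\begin{thebibliography}{99}
\small

\bibitem{ABJ14} L.~Andersson, T.~B\"ackdahl and J.~Joudioux,
{\em Hertz potentials and asymptotic properties of massless fields},
Commun. Math. Phys. {\bf 331} (2014), 755--803.

\bibitem{Araki63} H.~Araki,
{\em A lattice of von Neumann algebras associated with the quantum theory of a free Bose
field}, J. Math. Phys. {\bf 4} (1963), 1343--1362.

\bibitem{Araki64} H.~Araki,
{\em Von Neumann algebras of local observables for free scalar field},
J. Math. Phys. {\bf 5} (1964), 1--13.

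\bibitem{AH21} D.N.~Arnold and K.~Hu,
{\em Complexes from complexes}, Found. Comput. Math. {\bf 21} (2021), 1739--1774.

\bibitem{BJL02} H.~Baumg\"artel, M.~Jurke and F.~Lled\'o,
{\em Twisted duality of the CAR-algebra}, J. Math. Phys. {\bf 43} (2002), 4158--4179.

\bibitem{BCM22a} V.~Benedetti, H.~Casini and J.M.~Mag\'an,
{\em Generalized symmetries of the graviton}, JHEP {\bf 05} (2022), 045.

\bibitem{BCM22b} V.~Benedetti, H.~Casini and J.M.~Mag\'an,
{\em Generalized symmetries and Noether's theorem in QFT}, JHEP {\bf 08} (2022), 304;
arXiv:2205.03412.

\bibitem{BPP08} C.~Bohle, G.P.~Peters and U.~Pinkall,
{\em Constrained Willmore surfaces}, Calc. Var. Partial Differential Equations {\bf 32}
(2008), 263--277.

\bibitem{BGL93} R.~Brunetti, D.~Guido and R.~Longo,
{\em Modular structure and duality in conformal quantum field theory},
Commun. Math. Phys. {\bf 156} (1993), 201--219.

\bibitem{BCRV19} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli,
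{\em Linking numbers in local quantum field theory},
Lett. Math. Phys. {\bf 109} (2019), 829--842.

\bibitem{CHMP21} H.~Casini, M.~Huerta, J.M.~Mag\'an and D.~Pontello,
{\em Entropic order parameters for the phases of QFT}, JHEP {\bf 04} (2021), 277.

\bibitem{Foit83} J.J.~Foit,
{\em Abstract twisted duality for quantum free Fermi fields},
Publ. Res. Inst. Math. Sci. {\bf 19} (1983), 729--741.

\bibitem{Hislop88} P.D.~Hislop,
{\em Conformal covariance, modular structure, and duality for local algebras in free
massless quantum field theories}, Ann. Physics {\bf 185} (1988), 193--230.

\bibitem{Khavkine17} I.~Khavkine,
{\em The Calabi complex and Killing sheaf cohomology},
J. Geom. Phys. {\bf 113} (2017), 131--169.

\bibitem{LRT78} P.~Leyland, J.~Roberts and D.~Testard,
{\em Duality for quantum free fields}, preprint, CNRS Marseille, 1978.

\bibitem{Lledo04} F.~Lled\'o,
{\em Massless relativistic wave equations and quantum field theory},
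Ann. Henri Poincar\'e {\bf 5} (2004), 607--670.

\bibitem{Penrose65} R.~Penrose,
{\em Zero rest-mass fields including gravitation: asymptotic behaviour},
Proc. Roy. Soc. London A {\bf 284} (1965), 159--203.

\bibitem{PR86} R.~Penrose and W.~Rindler,
{\em Spinors and Space-Time}, Vol.~2, Cambridge University Press, 1986.

\bibitem{Smith70} K.T.~Smith,
{\em Formulas to represent functions by their derivatives},
Math. Ann. {\bf 188} (1970), 53--77.

\end{thebibliography}

\end{document}
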